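# Subexponential Contraction of Symbolic Photonic States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic simulators of quantum optics store a multi-photon state as a product of creation operators of non-orthogonal wave packets. Evaluating a probability then takes time exponential in the photon number $n$. We show that Gaussian packets do not require this cost. Consider a passive, lossy network with $m$ ports, in which the pulse widths are comparable and the network memory is at most of the same order. A deterministic algorithm returns the entire photon-count distribution, within total variation distance $\varepsilon$, in time $\exp O\big(\sqrt{nm\log(nm/\varepsilon)}\big)$. This holds for every choice of delays, detunings and polarizations. If only the delays or only the detunings vary, the time is quasi-polynomial for fixed $m$. If both vary, the problem is NP-hard already in a single fiber.

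## I. Introduction

Photons that meet in a real interferometer differ in arrival time, carrier frequency and polarization, and a simulator has to account for all three. Sekavčnik and Nötzel [1] do so by labeling ladder operators with continuous wave packets and evaluating observables through the canonical commutation relations (CCR). They demonstrate the method on two Gaussian pulses and leave its computational complexity open. For $n$ photons a contraction has $n!$ terms, which sum to a permanent [2], [3]. The generating function of the photon counts is also a permanent [4].

Methods for evaluating these quantities fall into three groups. *General exact algorithms* ignore the origin of the matrix. The $2^n$ scaling of Ryser's formula [5] was recently improved by Curticapean [6], and then to $1.9845^n$ by Yao, Wang and Liu [7]. These bounds remain exponential.

*Randomized estimators* need further assumptions. Gurvits' estimator [8] gives count distributions for a fixed number of detectors in time polynomial in $n/\varepsilon$, provided the input modes are orthonormal [4]. For overlapping packets its error can be exponentially large compared with the norm of the state. The algorithm of [9] requires nonnegative entries. The norm of a general non-orthogonal state is a positive semidefinite permanent, and approximating it is NP-hard even within an exponential factor [10]–[12].

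*Structured algorithms* apply to matrices of small rank [13], of small treewidth [14], or with boundedly many nonzero entries per row and column (see [7, Sec. 2.1]). The closest work in optics is that of Oh, Lim, Fefferman and Jiang [15], who use treewidth to simulate spatially local circuits of limited depth. An overlap matrix of Gaussian pulses, however, can have both large rank and large dense blocks. To our knowledge, no $2^{o(n)}$ algorithm was known that covers all pulse configurations, even for one beam splitter.

In this work we give such an algorithm (Theorem 1). For a fixed network, comparable pulse widths and inverse-polynomial error, it takes time $2^{O(\sqrt{n\log n})}$. With temporal mismatch alone or spectral mismatch alone, it takes time $n^{O(\log n)}$. Nothing is assumed about the spacing or density of the pulses. We also show that the two kinds of mismatch together make the problem NP-hard (Theorem 2).

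The algorithm rests on three observations. Bosonic contractions are stable under inverse-polynomial changes of the overlaps. A cell of the time–frequency plane holds few effective modes, however many photons occupy it. Finally, the plane has small separators. We borrow the splitting into negligible and low-rank blocks from the fast Gauss transform [16], the time–bandwidth count of modes from Landau and Pollak [17], and the low-rank expansion of a permanent from Barvinok [13]. The separator argument is adapted from de Berg et al. [18]. All steps are proved below.

## II. Mathematical Framework

This section fixes the states, the devices and the quantity to be computed.

### A. Gaussian packets

A *port* is a pair consisting of a path and a polarization. With $m$ ports the one-photon space is $\mathcal H_1=L^2(\mathbb R)\otimes\mathbb C^m$. A *packet* is a vector $f=\zeta\otimes u$, where $u\in\mathbb C^m$ is a unit vector and, as in [1],

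$$
\zeta(t)=(2\pi\sigma^2)^{-1/4}\,e^{-(t-\tau)^2/4\sigma^2}\,e^{-i\omega(t-\tau)} .
$$

The center $(\tau,\omega)$ is arbitrary, and the width lies in a given range $\sigma_-\le\sigma\le\sigma_+$.

Write $\hat\zeta(\nu)=(2\pi)^{-1/2}\int\zeta(t)e^{i\nu t}dt$. Then $|\zeta|^2$ and $|\hat\zeta|^2$ are normal densities with standard deviations $\sigma$ and $1/(2\sigma)$. Hence

$$
\|1_{|t-\tau|>x}\,\zeta\|\le e^{-x^2/4\sigma^2},\qquad
\|1_{|\nu-\omega|>y}\,\hat\zeta\|\le e^{-\sigma^2y^2}. \tag{1}
$$

### B. Multi-photon states

A list $f=(f_1,\dots,f_n)$ of packets defines the unnormalized state

$$
|\psi_f\rangle=\hat a^\dagger(f_1)\cdots\hat a^\dagger(f_n)|0\rangle,
\qquad [\hat a(f_i),\hat a^\dagger(f_j)]=\langle f_i,f_j\rangle .
$$

Packets may overlap or coincide. Wick's theorem gives $\langle\psi_f|\psi_g\rangle=\operatorname{per}(\langle f_i,g_j\rangle)_{i,j}$.

### C. Networks and detectors

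A passive network is an operator $A$ on $\mathcal H_1$ that acts at each frequency as an $m\times m$ matrix of norm at most one. It has *memory* $T$ if it maps functions supported in $[t_1,t_2]$ to functions supported in $[t_1,t_2+T]$. Beam splitters, phase shifters, polarization elements and frequency-independent loss have $T=0$. Delay lines and spectral filters contribute to $T$. Widths and memory enter our bounds only through

$$
\beta=(\sigma_++T)/\sigma_-\ \ge 1 .
$$

Each output port ends in a photon counter without time resolution. With $\Pi_p$ the projector onto port $p$, set

$$
M_p=A^\dagger\Pi_pA\quad(1\le p\le m),\qquad M_0=\mathbb 1-A^\dagger A .
$$

These operators are positive and sum to the identity. The map $V=(M_0^{1/2},\Pi_1A,\dots,\Pi_mA)$ is therefore an isometry, and the network acts by the rewrite rule $\hat a^\dagger(f_i)\mapsto\hat a^\dagger(Vf_i)$. Component $0$ holds the lost photons.

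Counting photons in components $1,\dots,m$ defines a positive operator-valued measure $\{E_k\}$, $k\in\mathbb N^m$, on the input Fock space. We want the distribution

$$
P(k)=\langle\psi_f|E_k|\psi_f\rangle/\|\psi_f\|^2 .
$$

Detector inefficiency can be included in $A$, and threshold detection is a coarse-graining of $P$.

## III. Operator Algebra

We now express $P$ as one contraction and show that this contraction is well conditioned.

### A. Contractions with counting variables

For two lists $f,g$ of $n$ packets, define the polynomial

$$
Q_{f,g}(s)=\sum_k s_1^{k_1}\cdots s_m^{k_m}\,\langle\psi_f|E_k|\psi_g\rangle .
$$

The weight $\prod_p s_p^{k_p}$ is produced by multiplying component $p$ of every $Vg_j$ by $s_p$. Wick's theorem then gives the standard formula (compare [4])

$$
Q_{f,g}=\operatorname{per}H,\qquad
H_{ij}(s)=\langle f_i,M_0g_j\rangle+\sum_{p=1}^m s_p\langle f_i,M_pg_j\rangle . \tag{2}
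$$

Let $\|\cdot\|_1$ denote the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative. Since $\sum_kE_k=\mathbb 1$, the Cauchy–Schwarz inequality gives

$$
\|Q_{f,g}\|_1\le\sum_k\|E_k^{1/2}\psi_f\|\,\|E_k^{1/2}\psi_g\|\le\|\psi_f\|\,\|\psi_g\| . \tag{3}
$$

### B. Stability

The permanent (2) has $n!$ terms that may cancel, and the packets may be linearly dependent. Even so, its entries are needed only to inverse-polynomial accuracy.

**Lemma 1.** *Let $D$ be an $n\times n$ matrix of polynomials with $\|D_{ij}\|_1\le\eta$ for all $i,j$. Then*

$$
\|\operatorname{per}(H+D)-\operatorname{per}H\|_1\le(e^{n^2\eta}-1)\,\|\psi_f\|\,\|\psi_g\| .
$$

*Proof.* For a unit vector $h$ and a finite-photon state $\phi$, the CCR give

$$
\|\hat a^\dagger(h)\phi\|^2=\|\phi\|^2+\|\hat a(h)\phi\|^2 .
$$

Deleting packets from a list therefore never increases the norm of its state. Applying (2) and (3) to sublists shows that every square submatrix $H'$ of $H$ satisfies $\|\operatorname{per}H'\|_1\le\|\psi_f\|\|\psi_g\|$. Now expand

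$$
\operatorname{per}(H+D)=\sum_{|X|=|Y|}\operatorname{per}D[X,Y]\;\operatorname{per}H[X^c,Y^c].
$$

The terms with $|X|=j$ have total norm at most $\binom nj^2j!\,\eta^j\,\|\psi_f\|\|\psi_g\|$. Since $\binom nj^2j!\le n^{2j}/j!$, summing over $j\ge1$ proves the claim. ∎

## IV. Device Maps in the Time–Frequency Plane

Lemma 1 lets us replace $H$ by a nearby matrix with more structure. Fix $0<\varepsilon\le\frac12$ and put

$$
\delta=\frac{\varepsilon}{10(m+1)n^{5/2}},\qquad L=\ln\frac1\delta,\qquad
r_t=2\sigma_+\sqrt L,\qquad r_\omega=\frac{\sqrt L}{\sigma_-}.
$$

By (1), cutting a packet off at distance $r_t$ from its center in time, or at distance $r_\omega$ in frequency, changes it by at most $\delta$.

Tile the $(\tau,\omega)$ plane by half-open rectangular *cells* with sides

$$
\ell_t=T+2r_t,\qquad \ell_\omega=2r_\omega .
$$

Their area satisfies $16\le\ell_t\ell_\omega\le8\beta L$. A packet belongs to the cell containing its center. We index cells by $\mathbb Z^2$ and measure their distance in the maximum norm. We write $v\sim w$ if the distance is at most one.

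### A. Distant cells

Suppose $f_i$ and $g_j$ lie in cells $v\not\sim w$. Then

$$
|\langle f_i,M_pg_j\rangle|\le2\delta\qquad(0\le p\le m). \tag{4}
$$

To see this, suppose first that the delays differ by more than $\ell_t$. After both packets are cut off in time, their supports are more than $T$ apart. They remain disjoint after $A$ acts, so the matrix element vanishes. Otherwise the carriers differ by more than $\ell_\omega$. After both packets are cut off in frequency, their spectra are disjoint, and $M_p$ acts frequency by frequency. In either case the two cuts cost at most $2\delta$, because $\|M_p\|\le1$.

If $A$ is only within $\delta$, in operator norm, of an operator with memory $T$, the same argument gives (4) with $5\delta$ in place of $2\delta$. This weaker bound suffices below, so filters with decaying impulse responses are also covered.

### B. Crowded cells

**Lemma 2.** *For each cell there is a subspace of $\mathcal H_1$ of dimension at most*

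$$
d=m\lceil\ell_t\ell_\omega\rceil=O(m\beta L)
$$

*such that every packet of the cell lies within $5\delta$ of it.*

The proof is in Appendix A. The algorithm does not construct this subspace and works with overlaps only.

Let cell $v$ contain $n_v$ packets of $f$, and let $F_v:\mathbb C^{n_v}\to\mathcal H_1$ have these packets as columns. Let the columns of $U_v$ be $\min(n_v,d)$ leading orthonormal eigenvectors of the Gram matrix $F_v^\dagger F_v$. By Lemma 2, $F_v$ is within $5\sqrt n\,\delta$ of an operator of rank at most $d$. The Eckart–Young theorem gives

$$
\|F_v(\mathbb 1-U_vU_v^\dagger)\|\le5\sqrt n\,\delta . \tag{5}
$$

### C. The compressed matrix

Put $U=\bigoplus_vU_v$. For $g_j$ in cell $w$, define

$$
B_{v\alpha,j}=\begin{cases}(U^\dagger H)_{v\alpha,j},& v\sim w,\\ 0,& v\not\sim w,\end{cases}
\qquad\qquad \tilde H=UB .
$$

If $v\sim w$, the coefficient of $s_p$ in the part of column $j$ of $H-\tilde H$ that belongs to $v$ is $(\mathbb 1-U_vU_v^\dagger)F_v^\dagger M_pg_j$. Here $p=0$ denotes the constant term. This vector is bounded by (5). If $v\not\sim w$, we use (4). Hence, for all $i,j$,

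$$
\|H_{ij}-\tilde H_{ij}\|_1\le5(m+1)\sqrt n\,\delta=\frac{\varepsilon}{2n^2}. \tag{6}
$$

Lemma 1 now yields

$$
\|\operatorname{per}\tilde H-Q_{f,g}\|_1\le(e^{\varepsilon/2}-1)\|\psi_f\|\|\psi_g\|\le\varepsilon\,\|\psi_f\|\|\psi_g\| . \tag{7}
$$

## V. Simulation Framework

It remains to evaluate $\operatorname{per}\tilde H$, which we do exactly. We repeatedly use the bound

$$
\binom{a+b}{a}\le\Big(1+\frac ba\Big)^a\Big(1+\frac ab\Big)^b\le e^{2\sqrt{ab}}, \tag{8}
$$

whose second step follows from $\ln(1+x)\le\sqrt x$.

*a) Cell representation.* Introduce a variable $x_{v\alpha}$ for each column of $U$. For a cell $w$ containing $n'_w\ge1$ packets of $g$, expand

$$
\prod_{j:\,g_j\in w}\ \sum_{v\sim w}\sum_\alpha B_{v\alpha,j}\,x_{v\alpha}=\sum_{\kappa_w}C_w(\kappa_w)\,x^{\kappa_w}.
$$

This polynomial has degree $n'_w$ in at most $9d$ variables. The exponent vector $\kappa_w$ therefore takes at most

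$$
\binom{n'_w+9d}{9d}\le e^{6\sqrt{dn'_w}} \tag{9}
$$

values.

For a cell $v$ containing packets of $f$, let $U_v[\kappa]$ consist of the columns of $U_v$ repeated with multiplicities $\kappa$. Set $R_v(\kappa)=\operatorname{per}U_v[\kappa]$ if $|\kappa|=n_v$, and $R_v(\kappa)=0$ otherwise. Equivalently, $R_v(\kappa)$ is $\kappa!$ times the coefficient of $y^\kappa$ in $\prod_i\sum_\alpha(U_v)_{i\alpha}y_\alpha$. Both tables $C_w$ and $R_v$ are thus obtained by multiplying linear forms one at a time.

The permanent is multilinear and symmetric in its columns, and column $j$ of $\tilde H$ is a combination of columns of $U$ with coefficients $B_{v\alpha,j}$. Since $U$ is block diagonal, the permanent of any $n$ of its columns, with repetitions, is the product of the corresponding values $R_v$. Consequently

$$
\operatorname{per}\tilde H=\sum_{(\kappa_w)}\ \prod_wC_w(\kappa_w)\ \prod_vR_v\Big(\sum_{w\sim v}\kappa_w|_v\Big), \tag{10}
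$$

where $\kappa_w|_v$ collects the exponents of the variables of cell $v$. This sum has one index for each cell occupied by $g$. Indices of cells at distance at least three never occur in the same factor.

*b) Separators.* By (9), fixing the index of a cell costs an exponent proportional to the square root of its photon number. The next lemma provides separators for exactly this cost.

**Lemma 3.** *Let finitely many cells carry positive weights $z_w$ with sum $z$. They can be partitioned into sets $S,V_1,V_2$ such that $V_1$ and $V_2$ are at distance at least three, each has weight at most $\frac{100}{101}z$, and*

$$
\sum_{w\in S}\sqrt{z_w}\le5\sqrt z .
$$

*Proof.* Choose a square of cells $\Omega_0$ with weight at least $z/101$ and smallest possible side $q$. If $q=1$, let $S$ be this cell, let $V_1$ be empty, and let $V_2$ contain the other cells.

Suppose $q\ge2$. For $j\le q$, let $\Omega_j$ be $\Omega_0$ enlarged by $2j$ cells on every side. The square $\Omega_q$ has side $5q\le10(q-1)$, so it is covered by $100$ squares of side $q-1$. By minimality of $q$, its weight is below $\frac{100}{101}z$.

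The Cauchy–Schwarz inequality gives $\sum_{w\in\Omega_q}\sqrt{z_w}\le5q\sqrt z$. One of the $q$ rings $\Omega_j\setminus\Omega_{j-1}$ therefore contributes at most $5\sqrt z$. Let $S$, $V_1$ and $V_2$ be the cells on, inside and outside that ring. The ring is two cells thick, $V_1$ lies in $\Omega_q$, and $V_2$ avoids $\Omega_0$. ∎

The partition can be found in polynomial time. First shorten to three every larger gap between consecutive occupied coordinates. This preserves which pairs are at distance at least three, and it places all occupied cells in a square of side $3n$. All squares and rings can then be examined.

*c) Simulation pipeline.* The algorithm assigns packets to cells, diagonalizes the Gram matrix of each cell, tabulates $C_w$ and $R_v$, and evaluates (10). Its input consists of the packet parameters and the one-photon quantities $\langle f_i,f_j\rangle$ and $\langle f_i,M_pg_j\rangle$. For frequency-independent networks, these are closed-form Gaussian overlaps multiplied by matrix elements on $\mathbb C^m$.

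**Theorem 1.** *Let $f,g$ be lists of $n\ge2$ Gaussian packets, let the network have $m$ ports, and let $0<\varepsilon\le\frac12$. A deterministic algorithm computes a polynomial $\tilde Q$ with*

$$
\|\tilde Q-Q_{f,g}\|_1\le\varepsilon\,\|\psi_f\|\|\psi_g\|
$$

*within the following time bounds.*

1. *For arbitrary centers and port vectors, the time is*
$$
\exp O\Big(\sqrt{n\,m\,\beta\,\log(nm/\varepsilon)}\Big).
$$
2. *If all carriers lie in an interval of length $O(1/\sigma_-)$, or all delays lie in an interval of length $O(\sigma_++T)$, the time is also bounded by*
$$
n^{O(m\beta\log(nm/\varepsilon))}.
$$

*For $f=g$, the algorithm returns $\|\psi_f\|^2$ with relative error at most $\varepsilon$, and the entire distribution $P$ within total variation distance $\varepsilon$.*

*Proof.* Take $\tilde Q=\operatorname{per}\tilde H$. The error bound is (7).

All polynomials in $s$ that occur have degree at most $n$. They have at most $\binom{n+m}{m}$ coefficients, and each table $C_w$ or $R_v$ has at most $\binom{n+9d}{9d}$ entries. Both numbers are at most $\min\{e^{6\sqrt{nd}},(n+1)^{9d}\}$. Building the tables and operating on the polynomials therefore fits within both time bounds.

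For part 1, apply Lemma 3 with $z_w=n'_w$ and enumerate the indices of the cells in $S$. By (9) there are at most $e^{30\sqrt{dz}}$ choices. For each choice, the remaining sum in (10) is a product of known factors, a sum over $V_1$ and a sum over $V_2$. Evaluate these two sums recursively, keeping the indices already fixed. The number $\mathcal T(z)$ of operations for total weight at most $z$ satisfies

$$
\mathcal T(z)\le e^{30\sqrt{dz}}\Big(2\,\mathcal T\big(\tfrac{100}{101}z\big)+\operatorname{poly}(n)\Big),
$$

and the recursion ends when $z<1$. The exponents form a geometric series, so $\mathcal T(n)=e^{O(\sqrt{dn})}$. Since $d=O(m\beta\log(nm/\varepsilon))$, this proves part 1.

For part 2, the occupied cells lie in a strip of bounded width. Sum (10) along the strip, storing a table over the indices in the last two positions. Every factor spans at most three consecutive positions, so each step involves boundedly many indices. Each index takes at most $(n+1)^{9d}$ values, which gives the stated time.

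Finally, let $f=g$ and $Z=\|\psi_f\|^2$, so that $Q_{f,f}$ has coefficients $ZP(k)\ge0$. Replace each coefficient of $\tilde Q$ by the positive part of its real part. This does not increase its error. The sum $\tilde Z$ of the new coefficients satisfies $|\tilde Z-Z|\le\varepsilon Z$. Dividing them by $\tilde Z$ gives a distribution within $2\varepsilon$ of $P$ in $\ell_1$, that is, within $\varepsilon$ in total variation. ∎

The same bounds hold for bit operations. The error analysis uses $U$ and $B$ only through (6), and (7) leaves a constant factor to spare. The overlaps, the approximate diagonalizations and the entries of $U$ and $B$ therefore need only $O(L)$ bits. The rest is exact arithmetic on numbers with $\operatorname{poly}(n,L)$ bits.

*d) General symbolic states.* The states of [1] have the form $\rho=\sum_{I,J}c_{IJ}|\psi_I\rangle\langle\psi_J|$. The operators $E_k$ conserve the total photon number, so only pairs of lists of equal length contribute to the counts. Let $\operatorname{Tr}\rho=1$ and put

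$$
\chi=\sum_{I,J}|c_{IJ}|\,\|\psi_I\|\|\psi_J\| .
$$

Applying Theorem 1 to each term with accuracy $\varepsilon/\chi$ gives the count distribution of $\rho$ with $\ell_1$ error at most $\varepsilon$. The cost is linear in the number of terms. Cancellations between terms enter only through $\log\chi$.

## VI. Many-Photon Hong–Ou–Mandel Interference

Consider a balanced beam splitter with one counter in each output path [19]. For one photon per input, with internal overlap $\gamma$, formula (2) reads

$$
Q=\operatorname{per}\begin{pmatrix}\frac{s_1+s_2}2&\gamma\,\frac{s_1-s_2}2\\[2pt] \bar\gamma\,\frac{s_1-s_2}2&\frac{s_1+s_2}2\end{pmatrix}.
$$

The coefficient of $s_1s_2$ is $\frac12(1-|\gamma|^2)$, which is the dip obtained in [1].

Now let the two inputs carry $n$ pulses of equal width and arbitrary polarization, so that $m=4$ and $\beta=1$. With arbitrary delays and a common carrier, Theorem 1 gives the full output statistics in time $n^{O(\log(n/\varepsilon))}$. With arbitrary detunings as well, the time is $2^{O(\sqrt{n\log(n/\varepsilon)})}$. This remains subexponential for every accuracy $\varepsilon=2^{-o(n)}$.

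The second case is hard even when all photons enter through one path.

**Theorem 2.** *Consider $n$ photons in one fiber, in Gaussian packets of equal width and linear polarization, measured by a polarizing beam splitter and two counters. Each of the following tasks is NP-hard under polynomial-time Turing reductions:*

1. *approximating $\|\psi_f\|^2$ within a factor of two;*
2. *computing $P$ within total variation distance $n^{-3}$.*

The proof is in Appendix B. Thus the quasi-polynomial bound of Theorem 1 cannot extend to arbitrary centers unless every problem in NP has a quasi-polynomial algorithm. Theorem 2 concerns normalized states of the symbolic formalism. It does not assert that these states can be prepared efficiently.

## VII. Conclusions

For Gaussian packets in a passive network, symbolic contractions can be evaluated in subexponential time whenever $m\beta\log(nm/\varepsilon)=o(n)$. The guarantee is deterministic and holds for every pulse configuration. For a fixed network and comparable widths, one kind of mismatch can be simulated in quasi-polynomial time, while temporal and spectral mismatch together are NP-hard.

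The result gives a certified error rather than exact values, and it is asymptotic. The constants from Lemma 3 are large, and we report no implementation. It remains open whether the exponent $\sqrt n$ is optimal, and whether the method extends to amplifiers and time-resolving detectors.

## Appendix

Symbols introduced in each part are local to that part.

### A. Proof of Lemma 2

Let the cell be $[\tau_0,\tau_0+\ell_t)\times[\omega_0,\omega_0+\ell_\omega)$. The interval $I=[\tau_0-r_t,\tau_0+\ell_t+r_t]$ has length $\Theta\le2\ell_t$. For an envelope $\zeta$ centered in the cell, define

$$
\zeta^\circ(t)=1_I(t)\sum_{q\in\mathbb Z}\zeta(t+q\Theta).
$$

For $q\ne0$, the interval $I+q\Theta$ is at distance at least $|q|r_t$ from $\tau$. By (1),

$$
\|\zeta-\zeta^\circ\|\le\delta+2\sum_{q\ge1}\delta^{q^2}\le4\delta .
$$

Put $h=2\pi/\Theta$. In the orthonormal basis $\Theta^{-1/2}e^{-ikht}$ of $L^2(I)$, the coefficients of $\zeta^\circ$ are $\sqrt h\,\hat\zeta(kh)$. Keep those with

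$$
\omega_0-r_\omega-h\le kh\le\omega_0+\ell_\omega+r_\omega+h .
$$

Since $|\hat\zeta|$ decreases away from $\omega$, the discarded coefficients have total squared modulus at most $\int_{|\nu-\omega|>r_\omega}|\hat\zeta|^2\le\delta^2$. The number of retained basis functions is at most

$$
2\ell_\omega/h+3\le2\ell_t\ell_\omega/\pi+3\le\ell_t\ell_\omega ,
$$

where we used $\ell_t\ell_\omega\ge16$. Their span depends only on the cell, and $\zeta$ is within $5\delta$ of it. Taking the tensor product with $\mathbb C^m$ completes the proof. ∎

### B. Proof of Theorem 2

We reduce from unweighted Max-Cut, which is NP-hard [20]. Repeating vectors to turn a permanent into an optimization problem is an idea used in [10], and the wire layout is of the kind used for minor embedding [21]. Here the whole instance must be realized by Gaussian pulses in one fiber.

*1) From cuts to phases.* Let the graph have $q$ vertices, $e$ edges and maximum cut size $c^*$. Take $k=2q+1$ complex numbers $\varphi_0,\varphi_v,\varphi'_v$ of modulus one. With $\Lambda=45q^3$, define

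$$
\Phi=-\frac\Lambda2\sum_v\big(|\varphi_0+\varphi_v+\varphi'_v|^2-3\big)-\sum_{\text{edges }vw}\operatorname{Re}\bar\varphi_v\varphi_w .
$$

Let $\Phi^*$ be its maximum and let $\Phi_0=\frac32\Lambda q-e+\frac32c^*$. We claim that

$$
\Phi_0\le\Phi^*\le\Phi_0+0.1 . \tag{11}
$$

We may fix $\varphi_0=1$. Choosing $\varphi_v=e^{\pm2\pi i/3}$ according to a maximum cut, and $\varphi'_v=\bar\varphi_v$, gives the lower bound.

For the upper bound, write $x_v=|1+\varphi_v+\varphi'_v|$ and $\varphi_v=e^{\pm i\alpha}$ with $0\le\alpha\le\pi$. The triangle inequality and the concavity of $\cos(\alpha/2)$ give

$$
x_v\ge|2\cos(\alpha/2)-1|\ge\frac3{2\pi}\,\Big|\alpha-\frac{2\pi}3\Big| .
$$

So $\varphi_v$ is within $3x_v$ of one of the points $e^{\pm2\pi i/3}$. Rounding to these points shows that

$$
\Phi\le\Phi_0+\sum_v\Big(3qx_v-\frac\Lambda2x_v^2\Big)\le\Phi_0+\frac{9q^3}{2\Lambda},
$$

which proves (11). In particular, knowing $\Phi^*$ within $\frac12$ determines $c^*$.

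After renumbering the phases, $\Phi=\sum_{1\le j<l\le k}W_{jl}\operatorname{Re}\bar\varphi_j\varphi_l$ with integer weights. Put $\bar W=\sum_{j<l}|W_{jl}|$.

*2) From phases to a grid.* For each $j\le k$, take a horizontal wire with sites $(x,2j)$ and a vertical wire with sites $(2j,y)$, where $x,y\in\{2,\dots,2k\}$. Two distinct sites occupy each crossing. There are $N=2k(2k-1)$ sites. Put $\xi=1/(100\bar W^2N)$.

Define a symmetric matrix $J$ on the sites. Consecutive sites of a wire have entry $1$. The two sites at the crossing of horizontal wire $j$ and vertical wire $l$ have entry $1$ if $j=l$, and entry $\xi W_{jl}$ if $j<l$. All other entries vanish. Let

$$
\mu=\max\{\theta^\dagger J\theta:\ |\theta_a|=1\text{ for all sites }a\}.
$$

The entries equal to $1$ form $k$ trees with $N-k$ edges in total. Taking $\theta$ constant on each tree gives $\mu\ge2(N-k)+2\xi\Phi^*$.

Conversely, let $\Delta$ be the sum of $|\theta_a-\theta_b|^2$ over the tree edges, and fix a root in each tree. Every $\theta_a$ is within $\sqrt{N\Delta}$ of the value at its root. Hence

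$$
\theta^\dagger J\theta\le2(N-k)-\Delta+2\xi\Phi^*+4\xi\bar W\sqrt{N\Delta}.
$$

Maximizing over $\Delta$, we obtain

$$
0\le\frac{\mu-2(N-k)}{2\xi}-\Phi^*\le2\xi\bar W^2N=0.02 . \tag{12}
$$

Thus knowing $\mu$ within $\xi/2$ determines $c^*$.

*3) From the grid to packets.* For $\sigma^2=\frac12$, a Gaussian integral gives

$$
\langle\zeta_1,\zeta_2\rangle=\exp\Big[-\frac{(\tau_1-\tau_2)^2+(\omega_1-\omega_2)^2}4-\frac i2(\tau_1-\tau_2)(\omega_1+\omega_2)\Big].
$$

Let $z$ be the least integer for which $t=e^{-\pi z}\le\xi/(100N^3)$. Give the site $(x,y)$ the center $(\tau,\omega)=\sqrt{4\pi z}\,(x,y)$. The phase in each overlap is then a multiple of $2\pi$. Envelopes at Euclidean grid distance $r$ have overlap $t^{r^2}$.

Vertical sites get polarization $(0,1)$, and horizontal sites away from crossings get $(1,0)$. A horizontal site $a$ that shares a crossing with site $b$ gets $(\sqrt{1-c^2},c)$, where $c=tJ_{ab}$. The Gram matrix $\Gamma$ of these $N$ packets $f_a$ satisfies

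$$
\Gamma_{aa}=1,\qquad|\Gamma_{ab}|\le t,\qquad|\Gamma_{ab}-tJ_{ab}|\le t^2\quad(a\ne b). \tag{13}
$$

Indeed, consecutive sites have overlap $t$ or $t\sqrt{1-c^2}$, and sites sharing a crossing have overlap $c$. Any other horizontal–vertical pair has overlap at most $|c|t\le t^2$ in modulus. All remaining pairs are at distance at least two.

*4) The norm.* Put $K=\lceil t^{-3}\rceil$ photons into each packet. Then $n=KN$ is polynomial in $q$. Let $Z$ be the squared norm of this state. We show, using only (13), that

$$
\Big|\frac1{Kt}\ln\frac Z{K!^N}-\mu\Big|\le4N^3t\le0.04\,\xi . \tag{14}
$$

For phases $\theta$, define $y_a=\bar\theta_a(\Gamma\theta)_a-1$ and $X=\sum_ay_a$. Then $|y_a|\le Nt$, the number $X$ is real, and $|X-t\,\theta^\dagger J\theta|\le N^2t^2$. We use the inequality

$$
\big|\ln|1+y|-\operatorname{Re}y\big|\le|y|^2\qquad(|y|\le\tfrac12).
$$

The number $Z$ is the permanent of $\Gamma$ with every row and column repeated $K$ times. So $Z/K!^N$ is the coefficient of $\prod_a\theta_a^K$ in $\prod_a(\Gamma\theta)_a^K$. This coefficient is the average of $\prod_a(1+y_a)^K$ over independent uniform phases. Therefore

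$$
\ln(Z/K!^N)\le K\,(t\mu+2N^3t^2).
$$

For the lower bound, take a maximizing $\theta$ and the unit vector $g=(N+X)^{-1/2}\sum_a\theta_af_a$. Projecting onto the state with $n$ photons in mode $g$ gives

$$
Z\ge n!\prod_a|\langle f_a,g\rangle|^{2K}=\frac{n!}{(N+X)^n}\prod_a|1+y_a|^{2K}.
$$

We have $(N+X)^n\le N^ne^{KX}$ and $n!/N^n\ge(K/e)^n\ge(K!/(eK))^N$. It follows that

$$
\ln(Z/K!^N)\ge K\,(t\mu-3N^3t^2)-N\ln(eK).
$$

Since $t\le0.01$ and $K\ge t^{-3}$, we have $\ln(eK)\le Kt^2$. This proves (14).

A factor of two in $Z$ adds at most $(\ln2)/(Kt)\le0.01\,\xi$ to the error in (14). By (11) and (12), such an estimate determines $c^*$. This proves part 1.

*5) The count distribution.* Let $\lambda=1-1/n$. Form instance $r$ by multiplying the second polarization component of every packet by $\lambda^r$ and normalizing the packet. Write $u_i^{(r)}$ for the resulting polarizations, $Z_r$ for the squared norm, and $P_r$ for the count distribution. Evaluating (2) at $s=(1,\lambda^2)$ gives

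$$
Z_r\sum_{k_1,k_2}P_r(k_1,k_2)\,\lambda^{2k_2}=Z_{r+1}\prod_{i=1}^n\big\|\operatorname{diag}(1,\lambda)\,u_i^{(r)}\big\|^2 .
$$

The product on the right is known, and $\frac1{16}\le\lambda^{2k_2}\le1$ for $k_2\le n$. An approximation to $P_r$ within $n^{-3}$ therefore gives $Z_{r+1}/Z_r$ with relative error at most $16n^{-3}$. Multiplying $n^2$ such ratios gives $Z_0/Z_{n^2}$ within a factor of two.

In the last instance, $\lambda^{n^2}\le e^{-n}\le t/2$, so every overlap at a crossing is at most $t^2$ in modulus. Hence (13) holds for the matrix $J$ with its crossing entries removed. That matrix consists of $2k$ disjoint paths, so its maximum is the known number $2(N-2k)$. Applying (14) to the first and last instances determines $\mu$ within $0.09\,\xi$, and thus determines $c^*$.

Finally, all packet parameters can be rounded to $O(\log n)$ bits while changing each packet by at most $n^{-7}$. By Lemma 1, this changes the distributions by $O(n^{-5})$ and the squared norms by a relative amount $O(n^{-5})$. Both reductions tolerate these changes. ∎
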